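\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\ol}{\overline}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{Groups without stable cuts are determined \\ by the gauges on their Morse boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By work of Mousley--Russell and Charney--Cordes--Murray, a group with at least three points in its Morse boundary is determined up to quasi-isometry by that boundary, taken up to homeomorphisms that are 2--stable and quasi-m\"obius in both directions. We find exactly when continuity and the quasi-m\"obius condition can both be discarded. Bijections that are 2--stable in both directions determine the quasi-isometry type of a finitely generated group $G$ if and only if no stable subset separates $G$ into two deep parts. This holds for mapping class groups, one-ended right-angled Artin groups, and graph manifold groups. In every other case such bijections cannot distinguish $G$ from $G*\Z$. We also classify, up to such bijections, the groups that are hyperbolic relative to subgroups of the first kind.
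\end{abstract}

\section{Introduction}

A theorem of Paulin \cite{Pau} recovers a hyperbolic group, up to quasi-isometry, from the topology and the cross-ratio of its Gromov boundary. For a general finitely generated group $G$, the role of the Gromov boundary is played by the Morse boundary $\partial G$ of Cordes \cite{Cor}. This boundary carries a third structure, which is trivial in the hyperbolic case: each pair of points has a Morse gauge, that of the geodesics joining them. A map is \emph{2--stable} if the gauge of a pair controls the gauge of its image. We call a bijection \emph{bistable} if it and its inverse are 2--stable.

Following work of Charney and Murray on CAT(0) groups \cite{CM}, Mousley and Russell \cite{MR} proved an analogue of Paulin's theorem for hierarchically hyperbolic groups with at least three boundary points. A homeomorphism of Morse boundaries comes from a quasi-isometry exactly when it is bistable and quasi-m\"obius in both directions. Charney, Cordes, and Murray \cite{CCM} proved this for all finitely generated groups. Liu \cite{Liu} and Han--Liu \cite{HL} showed that the quasi-m\"obius condition can be exchanged for suitable bi-H\"older, quasisymmetric, or quasiconformal conditions. All of these theorems assume a homeomorphism together with a metric condition. We ask when the gauges alone are enough, and give a complete answer.

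A subset of $G$ is \emph{stable} if its points are pairwise joined by Morse geodesics with a common gauge. A \emph{stable cut} is a partition $G=A\sqcup B$ such that $A$ and $B$ both contain balls of every radius, and the endpoints of the Cayley graph edges from $A$ to $B$ form a stable set. Replacing ``stable'' by ``finite'' gives the condition that $G$ has more than one end.

\begin{main}
Let $G$ be a finitely generated group with $|\partial G|\geq 3$. The following are equivalent.
\begin{enumerate}[(1)]
\item $G$ has no stable cut.
\item Every finitely generated group $H$ that admits a bistable bijection $\partial G\to\partial H$ is quasi-isometric to $G$.
\item There is no bistable bijection $\partial G\to\partial(G*\Z)$.
\end{enumerate}
\end{main}

Condition (1) holds for mapping class groups of complexity at least two, one-ended right-angled Artin groups, and closed non-geometric graph manifold groups (Corollary \ref{cor:examples}). When it holds, each bistable bijection $h$ determines a quasi-isometry, unique up to bounded distance, whose boundary map agrees with $h$ up to a controlled error (Theorem \ref{thm:boundary}). Some error is unavoidable, since transposing two boundary points is bistable. The error vanishes wherever $h$ is continuous, so for these groups we recover the theorems of \cite{MR,CCM}. The hypothesis on $h^{-1}$ cannot be removed, because every injection into the boundary of a free group is 2--stable.

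When (1) fails, the gauges do not distinguish $G$ from any group that is hyperbolic relative to $G$ (Theorem \ref{thm:flexible}). They still retain some information. Two groups that are hyperbolic relative to subgroups without stable cuts admit a bistable bijection of boundaries if and only if their peripheral subgroups represent the same quasi-isometry classes (Theorem \ref{thm:classification}).

The proofs in \cite{Pau,MR,CCM} send the center of an ideal triangle to the center of its image. A bistable bijection can move such centers arbitrarily far, so we proceed differently. We mark each point of $G$ by a segment with a very bad gauge, and send it to the first place where the image of this segment becomes bad. If this map is not coarsely Lipschitz, a limiting argument produces a stable cut. Conversely, translates of one stable cut divide $G$ into a self-similar tree of pieces, and this tree can absorb a tree of copies of $G$.

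Several ideas come from earlier work. Preservation of cobounded pairs is a step in the rigidity theorem of Rafi and Schleimer \cite{RS} and in its extension by Russell \cite[Appendix]{GHPRS}, although there the map comes from a quasi-isometry of hyperbolic spaces. Our rearrangement of trees of spaces follows the spirit of Papasoglu--Whyte \cite{PW}, and our ordering of peripheral cosets follows Bestvina--Bromberg--Fujiwara \cite{BBF}. Proposition \ref{prop:chain} is modeled on Manning's bottleneck criterion \cite{Man}. For separation by another class of subsets, those of subexponential growth, see \cite{BGT}.

Section 2 fixes notation and states the results we quote. Section 3 develops stable cuts and shows how a tree of cuts codes a group and its boundary by words. Section 4 proves the Main Theorem. Section 5 contains the examples and the classification.

\section{Background and definitions}

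\subsection{Coarse geometry}

All groups are finitely generated. We identify a group $G$ with the vertex set of a fixed locally finite Cayley graph, and put $|g|=d(1,g)$. Paths are edge paths, and $U^c$ denotes $G\setminus U$. The Gromov product is
\[(x,y)_p=\tfrac12\big(d(p,x)+d(p,y)-d(x,y)\big).\]
A map between groups is \emph{coarsely Lipschitz} if the images of adjacent vertices are a bounded distance apart. It is a \emph{quasi-isometry} if it also has a coarsely Lipschitz inverse up to bounded distance.

\subsection{Morse boundary}

A \emph{gauge} is a function $N\colon[1,\infty)\times[0,\infty)\to[0,\infty)$. A geodesic is \emph{$N$--Morse} if, for each of its subgeodesics $\alpha$, every $(\lambda,\varepsilon)$--quasi-geodesic with endpoints on $\alpha$ stays within $N(\lambda,\varepsilon)$ of $\alpha$. Including subgeodesics only changes gauges in a controlled way \cite[Lemma 3.2]{MR}. A single point counts as $N$--Morse for all $N$.

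The \emph{Morse boundary} $\partial G$ is the set of Morse geodesic rays up to finite Hausdorff distance. Its direct limit topology \cite{Cor} appears only in Proposition \ref{prop:continuity}. Put $\ol G=G\sqcup\partial G$. For $x,y\in\ol G$ we write $x\sim_N y$, and call $x$ and $y$ \emph{$N$--related}, if $x=y$ or some $N$--Morse geodesic joins them. These relations are $G$--invariant. A set or sequence is \emph{stable} if its points are pairwise $N$--related for a single $N$. For $x\in G$ put
\[C_N(x)=\{y\in G: y\sim_N x\}.\]
This set spans a connected subgraph.

\begin{lemma}[\cite{Cor}, {\cite[Sections 2--3]{CCM}}, {\cite[Section 3.1]{MR}}]\label{lem:basic}\
\begin{enumerate}[(1)]
\item Any two points of $\ol G$ are $N$--related for some $N$. For two vertices, $N$ depends only on an upper bound for their distance.
\item For each $N$ there are a gauge $N^+\geq N$ and a constant $\delta_N$ such that if $x\sim_Ny\sim_Nz$, then all geodesics between two of these points are $N^+$--Morse, and all geodesic triangles on them are $\delta_N$--slim.
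\item A $(\lambda,\varepsilon)$--quasi-geodesic with the same endpoints as an $N$--Morse segment lies at Hausdorff distance from it bounded in terms of $N,\lambda,\varepsilon$.
\item A quasi-isometry $F\colon G\to H$ induces a homeomorphism $F_*\colon\partial G\to\partial H$. For each $N$ there is $N'$ such that $F\sqcup F_*$ takes $N$--related points to $N'$--related points.
\end{enumerate}
\end{lemma}

In particular, $G$ is a stable subset of itself if and only if it is hyperbolic.

\begin{convention}
When we omit the gauge and write $x\sim y$, or say that $x$ is \emph{related} to $y$, the gauge depends only on the groups, maps, and gauges fixed beforehand. It does not depend on the points or indices under discussion. In an implication, the gauge in the conclusion may also depend on the gauge in the hypothesis. By Lemma \ref{lem:basic}(2), we may use $\sim$ transitively a bounded number of times.
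\end{convention}

A map $\varphi$ is \emph{bistable} if $x\sim y\iff\varphi(x)\sim\varphi(y)$ in this sense. For a bijection of Morse boundaries, this says exactly that it and its inverse are 2--stable as defined in \cite{MR,CCM}.

A stable sequence $(x_n)$ in $G$ \emph{converges} to $x\in G$ if it is eventually equal to $x$. It converges to $a\in\partial G$ if $|x_n|\to\infty$ and every subsequential limit of geodesics $[1,x_n]$ represents $a$. By slimness of triangles, the latter means that $(x_n,\gamma(n))_1\to\infty$ for a ray $\gamma$ representing $a$; compare \cite{CH}. For $S\subseteq G$, let $\cl(S)\subseteq\ol G$ be the set of limits of stable sequences in $S$.

\begin{lemma}\label{lem:limits}
Every stable sequence in $G$ has a convergent subsequence. Suppose $x_n\to x$ and $y_n\to y$.
\begin{enumerate}[(1)]
\item If $x_n\sim_Ny_n$ for all $n$, then $x\sim_Ny$.
\item If $x=y$ and $z_n$ is a vertex of a geodesic $[x_n,y_n]$, then $z_n\to x$.
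\end{enumerate}
\end{lemma}

\begin{proof}
By local finiteness, $N$--Morse geodesics meeting a fixed ball subconverge to an $N$--Morse geodesic. This gives the first assertion. If $x\neq y$, slimness of the triangles on $1,x_n,y_n$ shows that the geodesics $[x_n,y_n]$ meet a fixed ball and that their limits join $x$ to $y$. This gives (1). For (2), the sequence $(z_n)$ is stable and $(z_n,x_n)_1\geq(x_n,y_n)_1$.
\end{proof}

\subsection{Relatively hyperbolic groups}

Whenever we say that $G$ is hyperbolic relative to $P_1,\dots,P_m$, we assume that $m\geq1$ and that each $P_i$ is an infinite proper subgroup. Let $\mathcal P$ be the set of left cosets of the $P_i$. For $P\in\mathcal P$, choose a nearest point projection $\pi_P\colon G\to P$ and put $d_P(x,y)=d(\pi_P(x),\pi_P(y))$.

\begin{lemma}\label{lem:rh}
There is $C\geq1$ such that the following hold for all $x,y\in G$ and distinct $P,Q\in\mathcal P$.
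\begin{enumerate}[(1)]
\item If $x$ and $y$ are adjacent, or both lie in $Q$, then $d_P(x,y)\leq C$.
\item If $d_P(x,y)>C$, then every geodesic from $x$ to $y$ passes within $C$ of $\pi_P(x)$ and of $\pi_P(y)$.
\item If $p\in P$ and $q\in Q$, then $\min\{d_P(x,q),d_Q(x,p)\}\leq C$.
\item If $\sup_{P\in\mathcal P}d_P(x,y)\leq D$, then $x\sim_Ny$ with $N$ depending only on $D$.
\item Some $t\in G$ of infinite order satisfies $d_P(x,xt^n)\leq C$ for all $x$, $P$, and $n\in\Z$.
\item The inclusion $P_i\to G$ extends to a bistable bijection $\ol{P_i}\to\cl(P_i)$.
\end{enumerate}
\end{lemma}

These facts are standard. Items (1) and (2) are in \cite[Lemma 1.15 and Section 2]{Sis}, and (3) follows by applying them to a geodesic from $x$ to $\pi_Q(x)$. For (4) see \cite[Corollary 5.9]{RST}; it is also a consequence of \cite[Lemma 4.25]{DS} and \cite[Lemma 1.13]{Sis}. By \cite[Corollaries 1.7 and 4.5]{Os1}, an infinite virtually cyclic subgroup can be added to the peripheral structure, and (1) for the larger structure gives (5). Item (6) holds because $P_i$ is undistorted and quasi-geodesics with endpoints on $P_i$ stay close to it \cite[Lemma 4.15]{DS}; see also \cite[Section 5]{Tra}.

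\section{Preliminaries}

\subsection{Properties of Morse geodesics}

We begin with two familiar estimates; compare \cite[Section 2]{Cor} and \cite[Proposition 3.24]{DMS}. In the first, it is important that $D_N$ does not depend on $K$.

\begin{lemma}\label{lem:cross}
For each $N$ there is $D_N$ with the following property. Let $\alpha$ be an $N$--Morse segment from $x$ to $y$, and let $\beta$ be a geodesic passing within $K$ of $x$ and of $y$. Then every point of $\alpha$ at distance more than $3K+D_N$ from $\{x,y\}$ is within $D_N$ of $\beta$.
\end{lemma}

\begin{proof}
We may assume $d(x,y)\geq6K$. Let $x',y'$ be nearest points of $\beta$ to $x,y$, so that $\ell=d(x',y')\geq4K$. Consider the concatenation $[x,x']\cup\beta[x',y']\cup[y',y]$. Any two consecutive pieces form a $(3,0)$--quasi-geodesic, by the choice of $x'$ and $y'$. Since $\ell+2K\leq3(\ell-2K)$, so does the whole concatenation. Take $D_N$ from Lemma \ref{lem:basic}(3) for $(3,0)$--quasi-geodesics. A point as in the statement is within $D_N$ of the concatenation, but not of its first or last piece.
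\end{proof}

\begin{lemma}\label{lem:recur}
For each $N$ and $\eta\in(0,1]$ there is $D$ such that a path $p$ of length $\ell$ joining the endpoints of an $N$--Morse segment passes within $\eta\ell+D$ of every point of that segment.
\end{lemma}

\begin{proof}
Give weight $1$ to the edges of $p$ and weight $1/\eta$ to all other edges. Let $q$ be a path of least weight between the endpoints of $p$. Then $q$ is a $(1/\eta,0)$--quasi-geodesic, and at most $\eta\ell$ of its edges are not on $p$. So $q$ stays within $\eta\ell$ of $p$, and we apply Lemma \ref{lem:basic}(3) to $q$.
\end{proof}

The next result lets us use transitivity of $\sim$ an unbounded number of times, provided the intermediate points cannot be avoided.

\begin{proposition}\label{prop:chain}
Let $x_0,\dots,x_m\in G$ satisfy $x_i\sim_Mx_{i+1}$ for all $i$. Suppose that every path from $x_0$ to $x_m$ meets every set $C_M(x_i)$. Then $x_0\sim_{M'}x_m$, where $M'$ depends on $M$ but not on $m$.
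\end{proposition}

\begin{proof}
Let $\gamma$ be a geodesic from $x_0$ to $x_m$. Choose vertices $y_i\in C_M(x_i)$ on $\gamma$, with $y_0=x_0$ and $y_m=x_m$. The segments $\gamma[y_i,y_{i+1}]$ are uniformly Morse and cover $\gamma$. Hence every vertex $z$ of $\gamma$ is related to some $x_i$, and so to a vertex of any given path from $x_0$ to $x_m$.

\medskip
\noindent\textbf{Claim:} \textit{Let $u,z,v$ be vertices of $\gamma$ in this order. If a path $p$ from $u$ to $v$ has length at most $\Lambda R$, where $\Lambda\geq1$, and stays at distance at least $R$ from $z$, then $R$ is bounded in terms of $M$ and $\Lambda$.}
\medskip

Extend $p$ along $\gamma$ to a path from $x_0$ to $x_m$. This path has a vertex $z'\sim z$. If $z'$ lies on one of the added segments, then $u\sim z$ or $v\sim z$, so we may take $z'\in p$. Let $y$ be the point at distance $R/2$ from $z$ on a geodesic $[z,z']$.

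The paths $\gamma[z,u]\cup p[u,z']$ and $\gamma[z,v]\cup p[v,z']$ have length at most $2\Lambda R$. By Lemma \ref{lem:recur} with $\eta=1/(16\Lambda)$, each passes within $R/8+D$ of $y$, where $D$ depends only on $M$ and $\Lambda$. Suppose $R>8D$. Then each path has a point less than $R/4$ from $y$, and these two points cannot be on $p$. They therefore lie on $\gamma$ on opposite sides of $z$, each more than $R/4$ from $z$. But they are less than $R/2$ apart. This contradiction proves the claim.

We finish as in the usual proof of the Morse lemma \cite[III.H.1.7]{BH}. Let $\beta$ be a quasi-geodesic with endpoints on $\gamma$. After a bounded perturbation \cite[III.H.1.11]{BH}, $\beta$ is a path in which a subpath with endpoints at distance $r$ has length at most $\lambda r+\lambda$, with $\lambda\geq1$. Let $\gamma'$ be the segment of $\gamma$ between its endpoints. Let $z$ be a vertex of $\gamma'$ farthest from $\beta$, at distance $R$, and suppose $R\geq1$.

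Take $u,v\in\gamma'$ at distance $2R$ on either side of $z$, or at the endpoints of $\gamma'$ if those are nearer. Join $u$ and $v$ to nearest vertices of $\beta$, and connect these along $\beta$. The resulting path has length at most $9\lambda R$ and stays at distance at least $R$ from $z$. So the claim bounds $R$. Finally, the subpaths of $\beta$ between the nearest points to consecutive vertices of $\gamma'$ cover $\beta$, and have length at most $\lambda(2R+2)$. Thus $\beta$ lies in a controlled neighborhood of $\gamma'$.
\end{proof}

\subsection{Stable cuts}

The \emph{frontier} $\Fr(U)=\Fr(U^c)$ of $U\subseteq G$ is the set of endpoints of edges from $U$ to $U^c$. Thus $G=A\sqcup B$ is a stable cut if $\Fr(A)$ is stable and both sides contain balls of every radius. An infinite hyperbolic group has a stable cut, since all its subsets are stable. In a non-hyperbolic group, a set containing balls of every radius is not stable.

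\begin{lemma}\label{lem:gate}
Suppose $\Fr(U)\subseteq C_N(w)$. If $x\in\cl(U)$, $y\in\cl(U^c)$, and $x\sim_My$, then $x$ and $y$ are related to $w$ by a gauge depending only on $N$ and $M$.
\end{lemma}

\begin{proof}
A point of $\cl(U)\cap\cl(U^c)$ is a limit of frontier points by Lemma \ref{lem:limits}(2), so it is $N$--related to $w$. If neither $x$ nor $y$ is such a point, then $x\neq y$ and an $M$--Morse geodesic from $x$ to $y$ has vertices in both $U$ and $U^c$. It therefore meets $\Fr(U)$.
\end{proof}

\begin{lemma}\label{lem:nest}
Suppose $\Fr(U)\subseteq C_N(x)$, $\Fr(V)\subseteq C_N(y)$, and $x\not\sim_{N^+}y$. If $y\notin U$ and $x\notin V$, then $U$ misses $C_N(y)$, $V$ misses $C_N(x)$, and $U$ misses the $1$--neighborhood of $V$.
\end{lemma}

\begin{proof}
The sets $C_N(x)$ and $C_N(y)$ are connected and disjoint. So $C_N(y)$ misses $\Fr(U)$, and hence misses $U$. Likewise $C_N(x)$ misses $V$. It follows that $U\cap V$ misses both frontiers, so no edge leaves it. As it does not contain $x$, it is empty. An edge from $U$ to $V$ would now have its endpoints in both frontiers, which is impossible.
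\end{proof}

The absence of stable cuts is automatically a uniform property.

\begin{lemma}\label{lem:uniform}
If $G$ has no stable cut and $\Fr(A)\subseteq C_N(w)$, then $A$ or $A^c$ is contained in $C_{N^+}(w)$.
\end{lemma}

\begin{proof}
Translate so that $w=1$, and suppose the conclusion fails. Let $r(U)$ be the supremum of the radii of balls contained in $U$. Choose $U\in\{A,A^c\}$ with $r(U)$ minimal, so that $r(U)<\infty$. Choose $g\in U$ with $g\not\sim_{N^+}1$, and $V\in\{A,A^c\}$ with $1\notin gV$. Lemma \ref{lem:nest}, applied to $U^c$ and $gV$, shows that $U$ contains the $1$--neighborhood of $gV$. Thus $r(U)\geq r(V)+1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:pullback}
Let $G$ be infinite with no stable cut, and let $\varphi\colon G\to H$ be bistable.
\begin{enumerate}[(1)]
\item If $U\subseteq H$ and $\Fr(U)\subseteq C_N(w)$, then $\varphi(G)\cap U$ or $\varphi(G)\setminus U$ is contained in $C_{N'}(w)$, where $N'$ depends only on $N$ and $\varphi$.
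\item If every point of $H$ is related to a point of $\varphi(G)$, then $H$ is infinite and has no stable cut.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume that both sets are non-empty. By Lemma \ref{lem:gate}, every $x\in\Fr(\varphi^{-1}(U))$ satisfies $\varphi(x)\sim w$. So the points of this frontier are pairwise related. By Lemma \ref{lem:uniform}, all points of $\varphi^{-1}(U)$, or all points of its complement, are related to one such $x$. Now apply $\varphi$.

For (2), $H$ is not stable because $G$ is not. Let $U\subseteq H$ have stable frontier. Up to replacing $U$ by $U^c$, part (1) says that all of $\varphi(G)\cap U$ is related to $w$. Each $y\in U$ is related to some $\varphi(x)$. Then $y\sim w$, directly if $\varphi(x)\in U$ and by Lemma \ref{lem:gate} otherwise. So $U$ is stable and cannot contain balls of every radius.
\end{proof}

In particular, having a stable cut is invariant under quasi-isometry.

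\subsection{Word spaces}

A \emph{gauged set} is a set $Z$ with a countable subset $Z^\circ$, called its \emph{interior}, a basepoint $o\in Z^\circ$, and reflexive symmetric relations $\sim_N$ that increase with $N$. We require that any two points are $N$--related for some $N$, and that $x\sim y\sim z$ implies $x\sim z$. Examples are $G$ and $\ol G$, with interior $G$, and $\cl(S)$, with interior $S$.

An \emph{equivalence} $\theta\colon Z\to Y$ is a bistable map with $\theta(Z^\circ)\subseteq Y^\circ$ such that every point of $Y$ is related to a point of $\theta(Z)$, and every point of $Y^\circ$ to a point of $\theta(Z^\circ)$. Equivalences can be composed, and have inverses up to $\sim$. We write $Z\simeq Y$ if one exists. A quasi-isometry $G\to H$ gives $\ol G\simeq\ol H$.

Let $Z_1,\dots,Z_k$ be gauged sets. Assign to each $i\in\mathbb N$ a \emph{type} in $\{1,\dots,k\}$, using each type infinitely often. We define \emph{nodes} recursively. The empty string is a node of type $1$. If $v$ is a node of type $j$, $z\in Z_j^\circ$, and $i\in\mathbb N$, then the string $v(z,i)$ is a node whose type is that of $i$.

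\begin{definition}
The \emph{word space} $\W(Z_1,\dots,Z_k)$ consists of the following \emph{words}:
\begin{itemize}
\item the strings $vz$, where $v$ is a node of some type $j$ and $z\in Z_j$;
\item the infinite strings $(z_1,i_1)(z_2,i_2)\cdots$ whose finite prefixes are nodes and for which there is $N$ with $z_n\sim_No$ for all $n$.
\end{itemize}
Its interior consists of the words $vz$ with $z$ interior, and its basepoint is the word $o$. For a node $v$ of type $j$ and a word $u$, define $p_v(u)\in Z_j$ to be $z$ if $u=vz$ or $u$ begins with some $v(z,i)$, and to be $o$ otherwise. Set $u\sim_Nu'$ if $p_v(u)\sim_Np_v(u')$ for every node $v$.
\end{definition}

This is again a gauged set, and the construction absorbs itself.

\begin{lemma}\label{lem:absorb}
If $Z=\W(Z_1,\dots,Z_k)$, then $\W(Z)\simeq Z$.
\end{lemma}

\begin{proof}
Write $\mathbb N=I\sqcup I'$, where $I'$ is an infinite set of indices of type $1$ and $I$ has infinitely many indices of each type. Identify $I'$ with $\mathbb N$, and identify $I$ with $\mathbb N$ preserving types. Cut a word $u\in Z$ into blocks after each letter whose index is in $I'$. Read a block $v(z,i')$ with $i'\in I'$ as the single letter $(vz,i')\in Z^\circ\times\mathbb N$. Read the last block, if there is one, as an element of $Z$.

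Cutting nodes in the same way identifies a node of $Z$ with a pair $(v,v')$, where $v$ is a node of $\W(Z)$ and $v'$ is a node of $Z$. Its coordinate function becomes $p_{v'}\circ p_v$. Hence we obtain a bijection $Z\to\W(Z)$ that preserves interiors and each relation $\sim_N$.
\end{proof}

We next convert equivalences into bijections.

\begin{lemma}\label{lem:bijection}
Suppose $G$ is not hyperbolic and $\ol G\simeq\W(Z_1,\dots,Z_k)\simeq\ol H$. Then there is a bistable bijection $\partial G\to\partial H$.
\end{lemma}

\begin{proof}
Choose $M$ so that words with the same image in $\ol G$ or in $\ol H$ are $M$--related. Since $G$ is not stable, some $Z_j^\circ$ has a point $z\not\sim_Mo$. The words $(o,i_0)(z,i_1)(z,i_2)\cdots$ with all $i_n$ of type $j$ form a stable set of cardinality $\mathfrak c=2^{\aleph_0}$, and no two of them are $M$--related. So $\partial G$ and $\partial H$ contain stable sets of cardinality $\mathfrak c$. By translation, every vertex of either group is related to $\mathfrak c$ boundary points.

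Let $\theta\colon\ol G\to\ol H$ be an equivalence. If distinct $a,a'\in\partial G$ have the same image, then $a\sim a'$. In that case $a$ is related to a vertex, and so is $\theta(a)$. Fix $N$ large enough for this statement and for the conclusion of the previous paragraph.

Define $f\colon\partial G\to\partial H$ as follows. If $\theta(a)$ is not $N$--related to a vertex, put $f(a)=\theta(a)$. Otherwise choose a vertex $y_a\sim_N\theta(a)$ and a boundary point $f(a)\sim_Ny_a$. Since $|\partial G|\leq\mathfrak c$, transfinite induction lets us make these latter choices distinct. Then $f$ is injective and $f(a)\sim\theta(a)$.

An inverse of $\theta$ gives an injection $f'\colon\partial H\to\partial G$ in the same way. The Cantor--Schr\"oder--Bernstein construction gives a bijection $h$ such that, for each $a$, either $h(a)=f(a)$ or $f'(h(a))=a$. In both cases $h(a)\sim\theta(a)$, so $h$ is bistable.
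\end{proof}

\subsection{Trees of cuts}

\begin{definition}\label{def:tree}
A \emph{tree of cuts} in $G$ \emph{modeled on} $Z_1,\dots,Z_k$ is a rooted tree in which each node $v$ has a type in $\{1,\dots,k\}$, a set $U_v\subseteq G$, and a point $w_v\in G$. We require the following, with all gauges independent of the nodes.
\begin{enumerate}[(T1)]
\item The root has type $1$ and its set is $G$. The sets $U_c$ of the children $c$ of $v$ are disjoint subsets of $U_v$. Each $x\in G$ lies in only finitely many $U_v$. We call $K_v=U_v\setminus\bigcup_cU_c$ the \emph{piece} of $v$.
\item The point $w_v$ lies in $K_v$ and is related to every point of $\Fr(U_v)$. For each child $c$ of $v$, the point $w_c$ is related to a point of $K_v$.
\item If $v$ has type $j$, there is an equivalence $f_v\colon Z_j\to\cl(K_v)$ with $f_v(o)\sim w_v$.
\item For each $x\in K_v$ and each type, $v$ has infinitely many children $c$ of that type with $w_c\sim x$.
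\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:coding}
If $G$ has a tree of cuts modeled on $Z_1,\dots,Z_k$, then $\ol G\simeq\W(Z_1,\dots,Z_k)$.
\end{proposition}

\begin{proof}
Let $v$ have type $j$. Match a letter $(z,i)\in Z_j^\circ\times\mathbb N$ with a child $c$ of $v$ if $i$ and $c$ have the same type and $f_v(z)\sim w_c$. By (T2)--(T4), for a suitable uniform gauge, every letter and every child has infinitely many matches. A back-and-forth argument gives a bijection between letters and children that consists of matches. Starting at the root, we use these bijections to identify the nodes of the tree with the nodes of the word space.

For a finite word put $\theta(vz)=f_v(z)$. Given distinct words $u,u'$, let $v$ be the longest node that is a prefix of both. Let $c_1,c_2,\dots$ and $c_1',c_2',\dots$ be the longer nodes that are prefixes of $u$ and of $u'$, in order of length. The \emph{chain} of $u,u'$ is the sequence
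\[\theta(u),\ \dots,\ w_{c_2},\ w_{c_1},\ w_{c_1'},\ w_{c_2'},\ \dots,\ \theta(u'),\]
where each end term is included only if its word is finite. Up to $\sim$, the pairs of consecutive terms are the pairs $f_c(p_c(u)),f_c(p_c(u'))$, as $c$ ranges over $v$, the $c_i$, and the $c_i'$. At all other nodes $p_c(u)=p_c(u')$. Therefore
\begin{equation}\label{eq:chain}
u\sim u'\iff\text{consecutive terms of the chain are related.}
\end{equation}

If $w_e$ lies strictly between $w_c$ and $w_{c'}$ in the chain, then $U_e$ contains exactly one of $w_c,w_{c'}$. So every path between them meets $\Fr(U_e)$. By Proposition \ref{prop:chain}, if consecutive terms are related, then all terms of the chain are pairwise related. Taking $u'=o$, we see that for an infinite word $u$ the points $w_c$, with $c$ a prefix of $u$, form a stable sequence. Define $\theta(u)$ to be a subsequential limit of it. By \eqref{eq:chain} and Lemma \ref{lem:limits}(1), $u\sim u'$ now implies $\theta(u)\sim\theta(u')$.

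For every word $u$, the point $\theta(u)$ lies in $\cl(U_c)$ if $c$ is a prefix of $u$, and in $\cl(G\setminus U_c)$ otherwise. So if $\theta(u)\sim\theta(u')$, then Lemma \ref{lem:gate} shows that every term of the chain is related to $\theta(u)$. By \eqref{eq:chain}, $u\sim u'$. Thus $\theta$ is bistable.

Every vertex lies in a piece, so by (T3) it is related to the image of an interior word. Let $a\in\partial G$, and let $\gamma$ be a ray to $a$ from the point $w_v$ of the root. The nodes $v$ such that $\gamma$ is eventually in $U_v$ form a branch of the tree.

Suppose this branch ends at $v$. Then for infinitely many $n$, the vertex $\gamma(n)$ lies in $K_v$ or in $\Fr(U_c)$ for some child $c$, and so it is related to a point of $K_v$. By Lemma \ref{lem:limits}, $a$ is related to a point of $\cl(K_v)$, and hence to some $\theta(vz)$.

Suppose instead that the branch $v_0,v_1,\dots$ is infinite. For $n\geq1$, let $z_n$ be the last vertex of $\gamma$ outside $U_{v_n}$. Then $z_n\sim w_{v_n}$, and $z_n\to a$ by (T1). So $(w_{v_n})$ is stable and the branch spells a word $u$. Lemma \ref{lem:limits}(1) gives $a\sim\theta(u)$.
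\end{proof}

\section{Main Theorems}

\subsection{Without a stable cut, bistable bijections give quasi-isometries}

We first pass from the boundary to the group. The resulting map need not have any metric regularity.

\begin{lemma}\label{lem:interior}
Suppose $|\partial G|\geq3$ and $h\colon\partial G\to\partial H$ is a bistable bijection. There is an equivalence $\varphi\colon G\to H$ such that, for $x\in G$ and $a\in\partial G$, $x\sim a$ implies $\varphi(x)\sim h(a)$.
\end{lemma}

\begin{proof}
Fix distinct $a_0,a_1\in\partial G$, and let $\varphi(x)$ be any vertex on a geodesic from $h(xa_0)$ to $h(xa_1)$. Then $x\sim xa_0$ and $\varphi(x)\sim h(xa_0)$. Since $h$ is bistable, $\varphi$ is bistable and satisfies the stated implication. Fix distinct $b_0,b_1\in\partial H$. Given $y\in H$, a vertex $x$ on a geodesic from $h^{-1}(yb_0)$ to $h^{-1}(yb_1)$ satisfies $\varphi(x)\sim yb_0\sim y$.
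\end{proof}

The key step is to straighten such a map.

\begin{proposition}\label{prop:straighten}
Let $G$ be infinite with no stable cut, and let $\varphi\colon G\to H$ be bistable. There is a coarsely Lipschitz map $F\colon G\to H$ with $F(x)\sim\varphi(x)$ for all $x$.
\end{proposition}

\begin{proof}
Choose the following in order, each depending only on $\varphi$.
\begin{itemize}
\item A gauge $N_0$ such that adjacent vertices have $N_0$--related images. Put $D=D_{N_0}$, as in Lemma \ref{lem:cross}.
\item A gauge $N_1$ such that the endpoints of an $N_0$--Morse segment are $N_1$--related to every vertex within $D$ of the segment.
\item A gauge $N_2$ such that $\varphi(x)\sim_{N_1^+}\varphi(y)$ implies $x\sim_{N_2}y$.
\item A gauge $N_3$ such that if $x\sim_{N_2^+}y$, $\varphi(y)\sim_{N_0}m$, and $d(m,z)\leq D+1$, then every geodesic from $\varphi(x)$ to $z$ is $N_3$--Morse.
\item An element $s\in G$ such that
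\begin{equation}\label{eq:s}
\varphi(x)\not\sim_{N_3^+}\varphi(xs)\quad\text{for all }x\in G.
\end{equation}
It exists because $\varphi$ is bistable and $G$ is not stable.
\end{itemize}
For each $x$, fix a geodesic $\gamma_x$ from $\varphi(x)$ to $\varphi(xs)$. Let $F(x)$ be the last vertex of $\gamma_x$ for which the initial segment ending there is $N_3$--Morse. Then $F(x)\sim_{N_3}\varphi(x)$.

Suppose $F$ is not coarsely Lipschitz. Then there are a generator $e$ and points $x_n$ such that $p_n=F(x_n)$ and $q_n=F(x_ne)$ satisfy $L_n=d(p_n,q_n)\to\infty$. Let $\sigma_n\colon[0,L_n]\to H$ be a geodesic from $p_n$ to $q_n$, and put $\varphi_n(g)=\varphi(x_ng)$. After passing to a subsequence, the limit
\[\tau(g)=\lim_{n\to\infty}\frac{(\varphi_n(g),q_n)_{p_n}}{L_n}\in[0,1]\]
exists for every $g\in G$. Choose $\kappa\in(0,1)$ outside the countable set $\tau(G)$, and put
\[A=\{g:\tau(g)<\kappa\},\qquad B=\{g:\tau(g)>\kappa\}.\]

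Below, $O(1)$ denotes a bound that is independent of $n$ but may depend on the group elements involved. For fixed $g,g'$, the points $\varphi_n(g),\varphi_n(g'),p_n,q_n$ are related by a gauge independent of $n$. So triangles on these points, or on points of geodesics between them, are $O(1)$--slim. This has two consequences.
\begin{enumerate}[(i)]
\item If $p_n$ lies between $y$ and $y'$ on $\gamma_{x_n}$, then $\min\{(y,q_n)_{p_n},(y',q_n)_{p_n}\}=O(1)$. Indeed, $p_n$ is $O(1)$--close to $[y,q_n]$ or to $[y',q_n]$.
\item If $\tau(g)<c<\tau(g')$, then for large $n$ every geodesic from $\varphi_n(g)$ to $\varphi_n(g')$ passes within $O(1)$ of $\sigma_n(cL_n)$. Indeed, this point is $O(1)$--close to another side of the quadrilateral $p_n,\varphi_n(g),\varphi_n(g'),q_n$. If that side were $[p_n,\varphi_n(g)]$, we would have $(\varphi_n(g),q_n)_{p_n}\geq cL_n-O(1)$. The side $[\varphi_n(g'),q_n]$ is excluded symmetrically.
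\end{enumerate}
By (i), $\tau$ vanishes at $1$ or at $s$. Exchanging $p_n$ and $q_n$ replaces $\tau$ by $1-\tau$, so $\tau$ equals $1$ at $e$ or at $es$. Hence there are adjacent vertices $g_0\in A$ and $g_1\in B$. Let $\alpha_n$ be an $N_0$--Morse geodesic from $\varphi_n(g_0)$ to $\varphi_n(g_1)$. By (ii), it has a vertex $m_n$ within $O(1)$ of $\sigma_n(\kappa L_n)$.

\medskip
\noindent\textbf{Claim:} \textit{If $g\in A$ and $g'\in B$, then for large $n$ every geodesic from $\varphi_n(g)$ to $\varphi_n(g')$ passes within $D$ of $m_n$.}
\medskip

For small $\varepsilon>0$, (ii) shows that both this geodesic and $\alpha_n$ pass within $O(1)$ of the two points $\sigma_n((\kappa\pm\varepsilon)L_n)$. The corresponding points of $\alpha_n$ lie on opposite sides of $m_n$, at distance $\varepsilon L_n+O(1)$ from it. Lemma \ref{lem:cross}, applied to the segment between them, proves the claim.

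If $g\in\Fr(A)$, the claim gives $\varphi_n(g)\sim_{N_1}m_n\sim_{N_1}\varphi_n(g_0)$ for large $n$. Thus $\Fr(A)\subseteq C_{N_2}(g_0)$. By Lemma \ref{lem:uniform}, $A$ or $B$ lies in $C_{N_2^+}(g_0)$. We treat the case of $A$. The case of $B$ is the same, with $q_n,e,es$ in place of $p_n,1,s$.

For every $g\in A$, all geodesics from $\varphi_n(g)$ to vertices within $D+1$ of $m_n$ are $N_3$--Morse. By \eqref{eq:s}, the elements $1$ and $s$ are not both in $A$. So $\{1,s\}=\{g,g'\}$ with $g\in A$ and $g'\in B$. By the claim, for large $n$ the geodesic $\gamma_{x_n}$ has a vertex $z_n$ within $D+1$ of $m_n$. Its segment from $\varphi_n(g)$ to $z_n$ is $N_3$--Morse. Both $(z_n,q_n)_{p_n}$ and $(\varphi_n(g'),q_n)_{p_n}$ tend to infinity. By (i), for large $n$ the point $p_n$ lies on this $N_3$--Morse segment and differs from $z_n$.

If $g=1$, this contradicts the maximality in the definition of $p_n=F(x_n)$. If $g=s$, then $\varphi_n(1)\sim_{N_3}p_n\sim_{N_3}\varphi_n(s)$, which contradicts \eqref{eq:s}.
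\end{proof}

\begin{lemma}\label{lem:unique}
Let $G$ be non-hyperbolic. If $F,F'\colon G\to H$ are bistable and coarsely Lipschitz, and $F(x)\sim_NF'(x)$ for all $x$, then $F$ and $F'$ are a bounded distance apart.
\end{lemma}

\begin{proof}
Suppose not, and let $g\in G$. Choose $x$ with $d(F(x),F'(x))$ very large compared to $|g|$. By Lemma \ref{lem:cross}, an $N$--Morse geodesic from $F(xg)$ to $F'(xg)$ passes within $D_N$ of one from $F(x)$ to $F'(x)$. So $F(x)\sim F(xg)$, and hence $1\sim g$, with gauges independent of $g$. Then $G$ is hyperbolic, a contradiction.
\end{proof}

\begin{theorem}\label{thm:interior}
Let $G$ be infinite with no stable cut, and let $\varphi\colon G\to H$ be an equivalence. There is a quasi-isometry $F\colon G\to H$, unique up to bounded distance, with $F(x)\sim\varphi(x)$ for all $x$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:pullback}(2), $H$ is infinite with no stable cut. Apply Proposition \ref{prop:straighten} to $\varphi$ and to an inverse of $\varphi$, obtaining $F$ and $\hat F$. Then $\hat FF(x)\sim x$ and $F\hat F(y)\sim y$. By Lemma \ref{lem:unique}, both compositions are a bounded distance from the identity. The same lemma gives uniqueness.
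\end{proof}

\begin{theorem}\label{thm:boundary}
Suppose $G$ has no stable cut and $|\partial G|\geq3$. Let $h\colon\partial G\to\partial H$ be a bistable bijection. There is a quasi-isometry $F\colon G\to H$, unique up to bounded distance, with the following property. For each $N$ there is $N'$ such that $h(a)\sim_{N'}F_*(a)$ whenever $a$ is represented by an $N$--Morse ray, based at any vertex.
\end{theorem}

\begin{proof}
Take $\varphi$ from Lemma \ref{lem:interior} and $F$ from Theorem \ref{thm:interior}. If $x\sim_Na$, then $h(a)\sim\varphi(x)\sim F(x)\sim F_*(a)$. If $F'$ has the same property, fix $a_0\in\partial G$. Then $F'(x)\sim F'_*(xa_0)\sim h(xa_0)\sim\varphi(x)$, so $F'$ is a bounded distance from $F$.
\end{proof}

To compare with \cite{MR,CCM}, we check that the error disappears for continuous maps.

\begin{proposition}\label{prop:continuity}
In Theorem \ref{thm:boundary}, $h(a)=F_*(a)$ at every point $a$ where $h$ is continuous.
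\end{proposition}

\begin{proof}
Put $k=F_*^{-1}h$, and fix $a_0\in\partial G$ and a ray $\gamma$ from $1$ to $a$. Choose $M$ so that $\gamma$ is $M$--Morse and every $x\in G$ is $M$--related to $xa_0$ and to $k(xa_0)$. If an $M$--Morse ray from a vertex $y$ passes within $D_M$ of $\gamma$, then $y$ is $L$--related to every vertex of $\gamma$, for some $L$ depending only on $M$. Choose $u\not\sim_L1$ and put $x_n=\gamma(n)u$.

Let $\beta_n$ be any $M$--Morse ray from $x_n$, with endpoint $c_n$. It does not pass within $D_M$ of $\gamma$. By Lemma \ref{lem:cross}, $d(\gamma(j),\beta_n)\to\infty$ for each fixed $j$. The quadrilaterals $1,\gamma(n),x_n,c_n$ are uniformly Morse and slim. Hence, for a constant $\delta$ independent of $j$, the point $\gamma(j)$ is within $\delta$ of the ray $[1,c_n)$ for all large $n$. So $c_n\to a$ within one stratum of $\partial G$.

This applies both to $c_n=x_na_0$ and to $c_n=k(x_na_0)$. Continuity gives $k(x_na_0)\to k(a)$ as well. A sequence in one stratum has at most one limit \cite[Lemma 2.2 and Proposition 2.3]{MR}, so $k(a)=a$.
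\end{proof}

\subsection{Relatively hyperbolic groups are modeled on their peripheral subgroups}

\begin{theorem}\label{thm:rh}
Let $G$ be hyperbolic relative to $P_1,\dots,P_m$. Suppose $i\mapsto j(i)$ maps $\{1,\dots,m\}$ onto $\{1,\dots,k\}$, and $\ol{P_i}\simeq Z_{j(i)}$ for each $i$. Then $G$ has a tree of cuts modeled on $Z_1,\dots,Z_k$. Its nodes are the peripheral cosets, and every point of the piece $K_Q$ is related to a point of $Q$. In particular, $\ol G\simeq\W(Z_1,\dots,Z_k)$.
\end{theorem}

\begin{proof}
Let $C$ and $t$ be as in Lemma \ref{lem:rh}. Put $o_P=\pi_P(1)$ and $\ell_P(x)=d_P(1,x)$. Say that $P$ is \emph{higher} than $Q$ if $|o_P|>|o_Q|$. We use two observations.
\begin{enumerate}[(a)]
\item If $\ell_P(x)>3C$, then $|x|>|o_P|$.
\item If $\ell_Q(x)>4C$, $P\neq Q$, and $d_P(x,o_Q)>C$, then $P$ is higher than $Q$ and $\ell_P(o_Q)\leq C$.
\end{enumerate}
For (a), Lemma \ref{lem:rh}(2) gives two points of $[1,x]$ that are more than $C$ apart and are both at least $|o_P|-C$ from $1$. For (b), Lemma \ref{lem:rh}(3) gives $d_Q(x,o_P)\leq C$, so $\ell_Q(o_P)>3C$. Now use (a), and Lemma \ref{lem:rh}(3) at the point $1$.

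\medskip
\noindent\textbf{The tree.} Give the cosets of $P_i$ type $j(i)$. We may assume $j(1)=1$, and we take $P_1$ as the root. Call $P$ \emph{large for} $x$ if $\ell_P(x)\geq10C$. By (a), finitely many cosets are large for $x$. Let $\nu(x)$ be a highest one, or $P_1$ if there is none. The parent of $Q\neq P_1$ is $\nu(o_Q)$. By (a), the parent is lower than $Q$ or is the root, so this defines a rooted tree.

Let $U_Q$ be the set of $x$ such that $\nu(x)$ is $Q$ or a descendant of $Q$. Then (T1) holds, and $K_Q=\nu^{-1}(Q)$. We claim that
\begin{equation}\label{eq:sandwich}
\{x:\ell_P(x)\geq11C\}\subseteq U_P\subseteq\{x:\ell_P(x)\geq9C\}\qquad\text{for }P\neq P_1.
\end{equation}
Put $x_0=x$, $Q_n=\nu(x_n)$, and $x_{n+1}=o_{Q_n}$. The $Q_n$ are the nodes whose sets contain $x$, and $x_n=1$ for large $n$.

If $Q_n$ is large for $x_n$, then $\ell_{Q_n}(x)\geq9C$. This is clear for $n=0$. For $n>0$ we have $x_n\neq1$, so $Q_{n-1}$ is large for $x_{n-1}$. By induction we may apply (b) to $Q_{n-1}$, which gives $d_{Q_n}(x,x_n)\leq C$. This proves the second inclusion.

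Now suppose $\ell_P(x)\geq11C$ but $P$ is none of the $Q_n$. If $P$ is large for $x_n$, then so is $Q_n$, and $P$ is not higher than $Q_n$. By (b), $d_P(x,x_{n+1})\leq C$, so $P$ is large for $x_{n+1}$. By induction $P$ is large for $1$, which is absurd. This proves \eqref{eq:sandwich}.

\medskip
\noindent\textbf{Frontiers.} Let $x\in U_Q$ be adjacent to $x'\notin U_Q$. By \eqref{eq:sandwich}, $9C\leq d_Q(x,o_Q)<12C$. Suppose $d_P(x,o_Q)>13C$ for some $P\neq Q$. By (b), $P$ is higher than $Q$ and $\ell_P(x)>12C$. So $x,x'\in U_P$. As $U_P$ meets $U_Q$ and $P$ is higher, $U_P\subseteq U_Q$, a contradiction. Thus $x\sim o_Q$ by Lemma \ref{lem:rh}(4).

\medskip
\noindent\textbf{Pieces.} Let $x\in K_Q$ and $P\neq Q$. Then $d_P(x,o_Q)\leq11C$. This is clear if no coset is large for $x$. Otherwise its failure would, by (b), give a large coset higher than $Q$. Lemma \ref{lem:rh}(1) and (4) now give $x\sim\pi_Q(x)$.

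Conversely, let $x\in Q$ with $d(x,o_Q)\geq12C$. Suppose $y\in G$ satisfies $d_P(x,y)\leq2C$ for $P=Q$ and for every $P$ that is large for $y$. Then $Q$ is large for $y$. Any other large $P$ has $\ell_P(o_Q)\geq7C$, so it is lower than $Q$. Hence $y\in K_Q$.

Taking $y=x$ shows that $K_Q$ contains all points of $Q$ at distance at least $12C$ from $o_Q$. Choose such a point $w_Q$ at uniformly bounded distance from $o_Q$. Since $o_{Q'}\in K_Q$ for each child $Q'$ of $Q$, (T2) holds. For (T3), write $Q=o_QP_i$. Compose the equivalence $Z_{j(i)}\to\cl(P_i)$ from Lemma \ref{lem:rh}(6) with translation by $o_Q$, and move the points of $Q\setminus K_Q$ to $w_Q$. This is an equivalence onto $\cl(K_Q)$, by Lemma \ref{lem:limits} and the relation $x\sim\pi_Q(x)$ on $K_Q$.

It suffices to check (T4) for $x\in Q$ with $d(x,o_Q)\geq12C$. For each $i$, the cosets $Q'=xt^nP_i$ are distinct, because no non-trivial power of $t$ lies in $P_i$. We have $d_P(x,o_{Q'})\leq2C$ for all $P\neq Q'$, and $Q'$ is not large for $o_{Q'}$. So for $Q'\neq Q$ we may take $y=o_{Q'}$ above. Thus $Q'$ is a child of $Q$, and $w_{Q'}\sim o_{Q'}\sim\pi_Q(o_{Q'})\sim x$.
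\end{proof}

\subsection{With a stable cut, the gauges do not determine the group}

\begin{lemma}\label{lem:translates}
Suppose $G$ is not hyperbolic, $\partial G\neq\varnothing$, and $G=A\sqcup B$ is a stable cut. There are pairwise disjoint sets $V_1,V_2,\dots$, alternately translates of $A$ and of $B$, such that $\bigcup_n\Fr(V_n)$ is stable.
\end{lemma}

\begin{proof}
Choose $N$ with $\Fr(A)\subseteq C_N(1)$, and an $M$--Morse ray $\sigma$ from $1$. Choose $L$ so that the endpoints of an $N^+$--Morse segment passing within $D_M$ of $\sigma$ are $L$--related to every vertex of $\sigma$. Neither side of the cut is stable. So for $U\in\{A,B\}$ we can choose $g_U\not\sim_L1$ with $1\notin g_UU$.

Let $U,V\in\{A,B\}$, and let $s,t$ be vertices of $\sigma$. We show that $sg_UU$ and $tg_VV$ are disjoint if $d(s,t)$ is large. Put $x=sg_U$ and $y=tg_V$, and let $p$ be the path $\sigma[s,t]\cup[t,y]$.

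A geodesic from $x$ to a vertex of $p$ passes within $D_M$ of $\sigma$. This is trivial if the vertex is on $\sigma$, and otherwise follows from Lemma \ref{lem:cross} for $d(s,t)$ large. Since $x\not\sim_Ls$, no such geodesic is $N^+$--Morse. Therefore $x\not\sim_{N^+}y$, and $p$ misses $\Fr(xU)\subseteq C_N(x)$. As $s\notin xU$, we get $y\notin xU$. By symmetry $x\notin yV$, and Lemma \ref{lem:nest} gives $xU\cap yV=\varnothing$.

Now take $V_n=s_ng_UU$, with the $s_n$ widely spaced along $\sigma$ and $U$ alternating between $A$ and $B$. All their frontier points are related to $1$.
\end{proof}

\begin{proposition}\label{prop:selfsimilar}
Under the hypotheses of Lemma \ref{lem:translates}, $\ol G\simeq\W(Z_1,Z_2)$ for some gauged sets $Z_1,Z_2$.
\end{proposition}

\begin{proof}
Choose $N$ so that $C_N(1)$ contains $\Fr(A)$ and all $\Fr(V_n)$. Divide the $V_n$ into two families, each containing infinitely many translates of $A$ and of $B$. Let $J_0,J_1$ be their unions. These sets are disjoint, so for each $g\in G$ we may choose $J(g)\in\{gJ_0,gJ_1\}$ with $1\notin J(g)$. Note that $\Fr(J(g))\subseteq C_N(g)$.

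Let $E\sqcup\{1\}$ be a maximal subset of $G$ containing $1$ in which no two points are $N^+$--related. The sets $C_N(g)$, for $g\in E\sqcup\{1\}$, are pairwise disjoint. Below, $U$ denotes $A$ or $B$. Lemma \ref{lem:nest} gives two facts.
\begin{itemize}
\item If $g\in E\cap U$, then $U$ contains $C_N(g)$ and the $1$--neighborhood of $J(g)$. Moreover, $J(g)$ misses $C_N(1)$.
\item For distinct $g,g'\in E$, the sets $J(g)$ and $J(g')$ are nested or disjoint. Indeed, one of $J(g),J(g)^c$ misses one of $J(g'),J(g')^c$, and both complements contain $1$.
\end{itemize}
A vertex $x$ lies in only finitely many $J(g)$ with $g\in E$, since a geodesic $[1,x]$ meets each corresponding $C_N(g)$. So each of these sets lies in a maximal one. Let $E'\subseteq E$ index the maximal ones, and put
\[K_U=U\setminus\bigcup_{g\in E'}J(g).\]
Choose $o_U\in U\cap\Fr(A)$. By the first fact, $o_U\in K_U$.

Each $g\in E'\cap U$ is related to a point of $K_U$. Indeed, take $y\in\Fr(J(g))\setminus J(g)$, so that $y\in C_N(g)\subseteq U$. If $y$ lay in another maximal set $J(g')$, it would lie in $\Fr(J(g'))\subseteq C_N(g')$, which is impossible.

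Conversely, each $x\in K_U$ is related to a point of $E'\cap U$. By maximality and Lemma \ref{lem:gate}, every point of $U$ is related to $1$ or to a point of $E\cap U$. Since $U$ is not stable, $E\cap U$ is non-empty, and hence so is $E'\cap U$. If $x\sim1$, then $x$ is related to a fixed element of $E'\cap U$. If $x\sim g\in E\cap U$, then $x$ is related to a point of $J(g)\subseteq J(g')$ for some $g'\in E'\cap U$. As $x\notin J(g')$, Lemma \ref{lem:gate} gives $x\sim g'$.

Let $\mathcal F_U$ be the family of all the sets $gV_n$ that make up the $J(g)$ with $g\in E'\cap U$. Each is given as a translate of $A$ or $B$, and
\[U=K_U\sqcup\bigsqcup_{V\in\mathcal F_U}V.\]
We iterate this decomposition. A node with set $gU$ has type $1$ if $U=A$ and type $2$ if $U=B$. Its point is $go_U$, and its children have the sets in $g\mathcal F_U$. Its piece is therefore $gK_U$. The root has set $G$, point $o_A$, and children $\mathcal F_A\cup\{B\}$, so its piece is $K_A$.

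Every non-root set contains the $1$--neighborhoods of the sets of its children. So a vertex in a set at depth $n$ has distance at least $n-1$ from the other side of the original cut, and (T1) follows. Conditions (T2) and (T4) follow from the two statements proved about $K_U$ and $E'\cap U$. Condition (T3) holds with $Z_1=\cl(K_A)$ and $Z_2=\cl(K_B)$, based at $o_A$ and $o_B$, and with translations as the maps $f_v$. Now apply Proposition \ref{prop:coding}.
\end{proof}

\begin{theorem}\label{thm:flexible}
Suppose $G$ has a stable cut and $|\partial G|\geq3$. If $H$ is hyperbolic relative to a subgroup quasi-isometric to $G$, then there is a bistable bijection $\partial G\to\partial H$.
\end{theorem}

\begin{proof}
If $G$ is hyperbolic, then $G$ and $H$ are both non-elementary hyperbolic groups. Their boundaries are stable sets of cardinality $\mathfrak c$, so any bijection will do. Otherwise, Proposition \ref{prop:selfsimilar} gives a word space $Z\simeq\ol G$. By Theorem \ref{thm:rh} and Lemma \ref{lem:absorb}, $\ol H\simeq\W(Z)\simeq Z$. Now apply Lemma \ref{lem:bijection}.
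\end{proof}

\begin{proof}[Proof of the Main Theorem]
Assume (1). Then (2) follows from Theorem \ref{thm:boundary}. The group $G*\Z$ has more than one end while $G$ does not, so (3) follows too.

Assume that $G$ has a stable cut. Theorem \ref{thm:flexible} applies to $H=G*\Z$, so (3) fails. To show that (2) fails, it is enough to find a one-ended group $H'$ that is hyperbolic relative to a copy of $G$. The theorem then applies to both $H$ and $H'$, and they cannot both be quasi-isometric to $G$.

Let $\Gamma$ be a non-trivial torsion-free hyperbolic group with property (T). Then $G*\Gamma$ is hyperbolic relative to $G$. The subgroup $\Gamma$ is \emph{suitable} in the sense of \cite{Os2}: it contains two non-commensurable hyperbolic elements of infinite order whose maximal elementary subgroups meet trivially. By \cite[Theorem 2.4]{Os2}, there is a quotient $H'$ of $G*\Gamma$ in which $G$ embeds as the peripheral subgroup, the image of $\Gamma$ is suitable, and a given finite generating set of $G$ maps into the image of $\Gamma$. Suitability shows that the peripheral subgroup is proper. The group $H'$ is an infinite quotient of $\Gamma$, so it has property (T), and it is one-ended by Stallings' theorem.
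\end{proof}

\section{Applying the main results}

\subsection{Hierarchically hyperbolic groups without stable cuts}

\begin{proposition}\label{prop:flats}
Let $\mathcal F$ be a non-empty conjugation-invariant family of subgroups of $G$ isomorphic to $\Z^2$. Suppose any two members are joined by a finite sequence of members in which consecutive terms have infinite intersection. Then $G$ has no stable cut.
\end{proposition}

\begin{proof}
We first show that $P\cap C_M(1)$ is finite for every $P\in\mathcal F$ and every $M$. Otherwise there are $M$--Morse geodesics $\alpha_n$ from $1$ to $g_n\in P$ with $|g_n|\to\infty$. Let $m_n$ be a middle vertex of $\alpha_n$. Fix $R$, and let $z\in P$ with $|z|\leq R$. The geodesic $z\alpha_n$ joins $z$ to $g_nz$, so by Lemma \ref{lem:cross}, $zm_n$ is within $D_M$ of $\alpha_n$ for large $n$. Also $\big||zm_n|-|m_n|\big|\leq R$. So all these distinct points $zm_n$ lie within $D_M$ of a segment of length $2R+2D_M$. Their number is at most linear in $R$, contradicting $P\cong\Z^2$.

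Let $G=A\sqcup B$ have stable frontier. View a coset $xP$ as a square grid. The endpoints of grid edges from $A$ to $B$ are close to $\Fr(A)$, so they form a stable set with gauge independent of $x$. By the first paragraph, this set has diameter bounded independently of $x$. So, outside a square of size independent of $x$, the coset $xP$ lies in one of $A,B$. Call this the \emph{side} of $xP$.

Members of $\mathcal F$ with infinite intersection have the same side. So all members have the same side, say $A$. If $xP$ had side $B$, then $xp\in B$ and $xpx^{-1}\in A$ for almost all $p\in P$. These points $xp$ are within $|x|$ of $\Fr(A)$, so they would form an infinite stable subset of $xP$. Thus, for a fixed $P$, the set $B$ meets every coset $xP$ in a set of uniformly bounded diameter. It cannot contain balls of every radius.
\end{proof}

\begin{corollary}\label{cor:examples}
Let $G$ be one of the following:
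\begin{enumerate}[(1)]
\item the mapping class group of a connected orientable surface of genus $g$ with $p$ punctures, where $3g-3+p\geq2$;
\item a right-angled Artin group whose graph is connected, has at least two vertices, and is not a join;
\item the fundamental group of a closed orientable non-geometric graph manifold.
\end{enumerate}
A finitely generated group $H$ is quasi-isometric to $G$ if and only if there is a bistable bijection $\partial G\to\partial H$.
\end{corollary}

\begin{proof}
These groups are acylindrically hyperbolic, so their Morse boundaries are infinite. We check Proposition \ref{prop:flats}. In (1), use the subgroups generated by the Dehn twists about two disjoint, non-isotopic essential curves; the curve graph is connected. In (2), use the conjugates of the edge subgroups. The edge subgroups are joined to one another, and conjugation by a standard generator preserves at least one of them. In (3), use the edge stabilizers of the Bass--Serre tree of the JSJ decomposition. Two edges at a vertex are both fixed by a power of the fiber of that vertex.
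\end{proof}

\begin{remark}
The Main Theorem also applies far from hierarchical hyperbolicity. Write the first four sets of Lemma \ref{lem:translates} as $g_1A,g_2B,g_3A,g_4B$. By ping-pong, $g_1g_2^{-1}$ and $g_3g_4^{-1}$ generate a free group of rank two. So a group with $|\partial G|\geq3$ and no non-abelian free subgroup has no stable cut.
\end{remark}

\subsection{Classifying relatively hyperbolic groups}

Our last theorem identifies what the gauges remember for a large class of groups that they do not determine. It is analogous to the classification of free products in \cite{PW}.

\begin{theorem}\label{thm:classification}
Let $G$ and $H$ be hyperbolic relative to finite collections of subgroups without stable cuts. There is a bistable bijection $\partial G\to\partial H$ if and only if the two collections represent the same set of quasi-isometry classes.
\end{theorem}

\begin{proof}
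The peripheral subgroups are not hyperbolic, so neither are $G$ and $H$. If both collections represent the classes of $P_1,\dots,P_k$, then Theorem \ref{thm:rh} gives $\ol G\simeq\W(\ol{P_1},\dots,\ol{P_k})\simeq\ol H$. Lemma \ref{lem:bijection} provides the bijection.

Conversely, suppose there is a bistable bijection. Both boundaries are infinite, as in the proof of Lemma \ref{lem:bijection}. So Lemma \ref{lem:interior} gives an equivalence $\varphi\colon G\to H$, with inverse $\psi$. Fix a peripheral coset $P$ of $G$.

\medskip
\noindent\textbf{Claim:} \textit{There is a peripheral coset $Q$ of $H$ such that every point of $\varphi(P)$ is related to a point of $Q$.}
\medskip

Use the tree of cuts in $H$ from Theorem \ref{thm:rh}. The \emph{branches} at a node $v$ are $H\setminus U_v$ and the sets of the children of $v$. Define $r_v\colon H\to K_v$ to be the identity on $K_v$, and to send each branch to a point of $K_v$ related to all of its frontier.

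If $r_v(y)\sim r_v(y')$ for all $v$, then $y\sim y'$. To see this, list $y$, then the points $w_c$ for the sets $U_c$ containing exactly one of $y,y'$ in their order along the tree, and then $y'$. Consecutive terms are related, so Proposition \ref{prop:chain} applies. As $\varphi(P)$ is not stable, for any gauge $L$ there is a node $v$ such that $r_v(\varphi(P))$ contains two points that are not $L$--related.

Let $U$ be a branch at this node, and put $w=r_v(U)$. By Lemma \ref{lem:pullback}(1), all of $\varphi(P)\cap U$ or all of $\varphi(P)\setminus U$ is related to $w$, with gauge independent of $L$. In the second case, Lemma \ref{lem:gate} shows that all of $r_v(\varphi(P))$ is related to $w$. This is impossible if $L$ was chosen large enough. So the first case holds for every branch. Hence every point of $\varphi(P)$ is related to a point of $K_v$, and so to a point of the coset $Q=v$. This proves the claim.

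In the same way, every point of $\psi(Q)$ is related to a point of a single peripheral coset $P'$ of $G$. So each $x\in P$ is related to some $x'\in P'$, and then to $\pi_P(x')$ by Lemma \ref{lem:rh}(2). If $P'\neq P$, then $\pi_P(P')$ is bounded and $P$ is stable, a contradiction. Hence $P'=P$, and $\varphi$ induces an equivalence $P\to Q$. By Theorem \ref{thm:interior}, $P$ and $Q$ are quasi-isometric. Exchanging $G$ and $H$ completes the proof.
\end{proof}

By Proposition \ref{prop:flats}, $\Z^r$ has no stable cut for $r\geq2$. We therefore obtain the following.

\begin{corollary}
Let $G$ and $H$ be the fundamental groups of non-compact finite-volume real hyperbolic manifolds of dimension at least three. There is a bistable bijection $\partial G\to\partial H$ if and only if the dimensions agree.
\end{corollary}

By Schwartz \cite{Sch}, two such groups are quasi-isometric only if they are commensurable. Together with Corollary \ref{cor:examples}, this shows that both alternatives in the Main Theorem occur among one-ended $3$--manifold groups.

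\end{document}
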